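\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in, centering]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Avg}{Avg}

\title[Bilinear maximal functions of finite type]{Sparse Bounds for Bilinear Lacunary Maximal Functions along Submanifolds of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the bilinear lacunary maximal function along any smooth submanifold of finite type in $\R^d\times\R^d$ satisfies sparse bounds and Lebesgue space bounds throughout the interior of the range allowed by a single average. There is no restriction on the dimension or the codimension, and no analyticity or non-resonance assumption. The result covers surfaces for which the continuity estimates used in earlier proofs are false. In their place we use an orthogonality, of every order, between resonances at different scales.
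\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the bilinear average over a general curved submanifold of $\R^d\times\R^d$. Let $d,\kappa\geq1$, let $U\subset\R^\kappa$ be open, let $\gamma=(\gamma_1,\gamma_2):U\to\R^d\times\R^d$ be smooth, and let $\psi\in C_0^\infty(U)$ be nonnegative and not identically zero. Define
\[
\cA_s(f,g)(x)=\int f(x-s\gamma_1(t))\,g(x-s\gamma_2(t))\,\psi(t)\,dt,\qquad
\cM_{lac}(f,g)=\sup_{k\in\Z}\cA_{2^k}(|f|,|g|).
\]
Since $U$ need not be connected, this includes averages over compact submanifolds. We say that $\gamma$ is of \emph{finite type} if, at every $t\in\supp\psi$, the derivatives of $\gamma$ of positive order span $\R^{2d}$. For a real analytic map on a connected set, this says only that the image does not lie in an affine hyperplane.

We ask for which exponents $\cM_{lac}$ has a $(p,q,r')$ \emph{sparse bound}. This means that for all bounded compactly supported $f,g,h$ there is a sparse family $\mathcal S$ of cubes with
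\[
|\langle\cM_{lac}(f,g),h\rangle|\lesssim\sum_{Q\in\mathcal S}|Q|\,\langle f\rangle_{Q,p}\langle g\rangle_{Q,q}\langle h\rangle_{Q,r'},\qquad
\langle f\rangle_{Q,p}=\Big(\frac1{|Q|}\int_Q|f|^p\Big)^{1/p}.
\]
A family is sparse if its cubes contain pairwise disjoint subsets, each filling a fixed proportion of its cube.

For linear averages, finite type is all that is needed. The lacunary maximal function is then bounded on $L^p$ for every $p>1$ \cite{DR}, and it has sparse bounds in the interior of the $L^p$ improving range of a single average. The latter was proved for spheres by Lacey \cite{Lacey} and extended in \cite{Oberlin,BRS}. Borges, Foster, Ou, Pipher and Zhou \cite{BFOPZ} proved sparse bounds for the bilinear spherical maximal function and raised the problem of understanding them for general bilinear Radon type operators.

The bilinear results known to us concern particular classes of surfaces. Products of spheres are treated in \cite{RSS}, the sphere $S^{2d-1}$ and other surfaces with enough Fourier decay in \cite{BFOPZ,PS,BF,CLS,BFO}, and the manifold of equilateral triangles in \cite{PS,BF,BFO}; see also \cite{IPP}. Christ and Zhou \cite{CZ} treat real analytic plane curves under a non-resonance hypothesis. The abstract theorems of \cite{PS,CDY} assume a \emph{continuity estimate} such as
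\begin{equation}\label{cont}
\|\cA_1(f,g-g(\cdot-u))\|_{r}\lesssim|u|^{\eta}\|f\|_p\|g\|_q,\qquad\eta>0.
\end{equation}
This approach cannot reach all submanifolds of finite type, because \eqref{cont} can fail for them. On the strictly convex curve $e^{-\gamma_1}+e^{-\gamma_2}=1$, the functions $e^{i\lambda e^y}$ resonate at arbitrarily high frequencies (see Section \ref{sec:sharp}). This obstruction is known from \cite{CZ}, and a similar one appears in \cite{HL}.

We show that finite type is nevertheless sufficient. Let
\[
\cR=\Big\{\big(\tfrac1p,\tfrac1q,\tfrac1r\big)\in[0,1]^2\times[0,\infty):\ \cA_1:L^p\times L^q\to L^r\text{ is bounded}\Big\}.
\]
Our main theorem is as follows.

\begin{thm}\label{thm:main}
Let $d\geq1$ and let $\gamma$ be of finite type. If $(\frac1p,\frac1q,\frac1r)$ is in the interior of $\cR$ and $r>1$, then $\cM_{lac}$ has a $(p,q,r')$ sparse bound.
\end{thm}

If the surface avoids the origin, this range is sharp up to the boundary (Proposition \ref{prop:sharp}). Weighted inequalities for bilinear Muckenhoupt weights follow in the usual way; see \cite{RSS,PS}. The proof also works for $r<1$, and so determines the Lebesgue space bounds. Let $\cR_H$ be the set of pairs $(\frac1p,\frac1q)$ with $(\frac1p,\frac1q,\frac1p+\frac1q)\in\cR$. Clearly $\cM_{lac}$ is unbounded outside $\cR_H$.

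\begin{thm}\label{thm:leb}
Let $d\geq1$ and let $\gamma$ be of finite type. If $(\frac1p,\frac1q)$ is in the interior of $\cR_H$ and $\frac1r=\frac1p+\frac1q$, then $\cM_{lac}:L^p\times L^q\to L^r$ is bounded.
\end{thm}

The interior of $\cR$ is never empty, and the interior of $\cR_H$ always contains the open segment $\frac1p+\frac1q=1$. H\"older's inequality and the linear theory give only $r>1$. Thus the theorems have content even for a curve in $\R^{2d}$, where the Fourier decay is very weak. For plane curves we obtain the following, with neither the analyticity nor the non-resonance assumed in \cite{CZ}.

\begin{cor}\label{cor:curve}
Let $d=\kappa=1$ and suppose $\det(\gamma',\gamma'')\neq0$ on $\supp\psi$. Then $\cM_{lac}:L^p\times L^q\to L^r$ is bounded for all $1<p,q<\infty$ and $\frac1r=\frac1p+\frac1q$.
\end{cor}

\begin{rem}
The theorems reduce the multi-scale problem to a single average; they do not compute $\cR$. We do not address boundary exponents, the supremum over all $s>0$, or averages of more than two functions.
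\end{rem}

\subsection*{Novelty of the proof}
We do not try to exclude resonance. We show instead that one set cannot be resonant at many scales.

After linearizing the supremum, the function $f$ is paired with a sum of \emph{dual functions} $D_Q$, one for each dyadic cube $Q$. The high frequency part of $D_Q$ need not be small, but it has two properties. First, it is made of waves whose frequency is essentially constant on small subcubes of $Q$. Second, it is nearly orthogonal to every wave whose frequency is constant on all of $Q$. Seen from a much smaller cube $P$, the function $D_Q$ therefore has constant frequency, and so it does not correlate with $D_P$. The same argument applies to a product of any number of dual functions at separated scales (Theorem \ref{thm:orth}).

The decay exponent in this orthogonality is tiny, and interpolating with it would lose most of $\cR$. We use positivity instead, and bound the elementary symmetric polynomials of the $D_Q$. This gives a dichotomy (Lemma \ref{lem:split}). A set can either be split into disjoint pieces, one for each cube, or be replaced by its density. The loss is an arbitrarily small power of the densities, and in both cases the single scale bound finishes the proof.

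Several ingredients are borrowed. The stopping time framework is that of \cite{Lacey,CCDPO}. The use of Cauchy--Schwarz to extract local frequencies follows \cite{CDR,Christ}. Replacing one factor at a time by a structured function is modeled on \cite{PP}. Orthogonality for distinct indices is the type IV superorthogonality of \cite{GPRY}, and Lemma \ref{lem:split} is in the spirit of Rosenthal's inequality and Chang's lemma \cite{Chang}.

\subsection*{Plan of the article}
Section \ref{sec:single} describes dual functions at a single scale, and Section \ref{sec:orth} proves their orthogonality across scales. In Section \ref{sec:red} we reduce Theorems \ref{thm:main} and \ref{thm:leb} to a local estimate for indicator functions, which is proved in Section \ref{sec:local}. Section \ref{sec:sharp} contains the sharpness statement, the proof of Corollary \ref{cor:curve}, and the resonant example.

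\section{Dual functions at a single scale}\label{sec:single}

Replacing $\gamma$ by $2^{-k}\gamma$ and $\psi$ by a multiple, we assume that $|\gamma_1|,|\gamma_2|\leq\frac12$ on $\supp\psi$ and $\int\psi=1$. Constants $c,C>0$ may depend on $\gamma$ and $\psi$ and may change from line to line. Write $e(\theta)=e^{2\pi i\theta}$ and $e_\zeta(y)=e(\zeta\cdot y)$. Set
\[
\Lambda_s(h,f,g)=\int h\,\cA_s(f,g)=\int f\,S_s(h,g),
\]
where
\[
S_s(h,g)(y)=\int h(y+s\gamma_1(t))\,g(y+s\gamma_1(t)-s\gamma_2(t))\,\psi(t)\,dt.
\]
We drop the subscript when $s=1$. The substitution $x\mapsto x+\gamma_i(t)$ permutes the three arguments of $\Lambda$ and preserves finite type, so they play symmetric roles.

Let $I_0=[0,1)^d$. A function is \emph{normalized} if it is bounded by $1$ and supported in $3I_0$. An \emph{$n$-step function} is one that is constant on dyadic cubes of side $2^{-n}$. Let $\E_n$ be the orthogonal projection onto such functions, and put $\D_n=\E_n-\E_{n-1}$ for $n\geq1$ and $\D_0=\E_0$. For normalized $f$ and $n\geq 0$ we have
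\begin{align}
\|f(\cdot+u)-f\|_1&\lesssim2^n|u|&&\text{if }\E_nf=f,\label{step}\\
\|\widehat f\|_{L^2(|\xi|\leq R)}&\lesssim2^{-n}R&&\text{if }\E_nf=0.\label{poinc}
\end{align}
The second bound follows from Poincar\'e's inequality and duality.

A \emph{dual function} on $I_0$ is a function $D=\one_{I_0}S(h,g)$ with $h,g$ normalized. Note that $|D|\leq1$. Let $C_1\geq8$ be a large integer, fixed in Lemma \ref{lem:inv}. For integers $b\geq1$ and $n\geq2C_1b$, an \emph{$(n,b)$-wave} is a function
\[
W(y)=A(y)\,e(\zeta(y)\cdot y)
\]
on $I_0$, where $A$ is an $(n-b)$-step function with $|A|\leq1$, and $\zeta$ is an $\R^d$-valued $C_1b$-step function. The main result of this section is the following.

\begin{prop}\label{prop:dual}
Let $D$ be a dual function on $I_0$, let $b\geq1$, and let $n\geq2C_1b$.
\begin{enumerate}
\item[(i)] $\sum_{k\geq0}\|\D_kD\|_2^{p_1}\lesssim1$, for some $p_1<2$ depending only on $\gamma$ and $\psi$.
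\item[(ii)] $|\int A\,e_\zeta\,\D_nD|\lesssim2^{-cb}$ for every $\zeta\in\R^d$ and every $(n-b)$-step function $A$ with $|A|\leq1$.
\item[(iii)] If $|f|\leq1$, then $|\int f\,\D_nD|\lesssim\sup_W|\int fW|^c+2^{-cb}$, the supremum being over $(n,b)$-waves.
\end{enumerate}
\end{prop}

We first record what is needed from finite type. Fix a compact neighborhood $\Omega\subset U$ of $\supp\psi$ on which the condition holds. Compactness and the van der Corput sublevel set estimate (see \cite{CCW}) give
\begin{equation}\label{sub}
|\{t\in\Omega:|\nabla(\omega\cdot\gamma)(t)|\leq\beta|\omega|\}|\lesssim\beta^c,\qquad\omega\in\R^{2d}\setminus\{0\},\ \beta>0.
\end{equation}
Let $\chi$ be a smooth probability density on the unit ball of $\R^\kappa$. For small $\varrho>0$ put $\mu_t(\omega)=\int e(-\omega\cdot\gamma(t+\varrho w))\chi(w)\,dw$. Then
\begin{equation}\label{osc}
\int_\Omega|\mu_t(\omega)|\,dt\lesssim\varrho^c+(\varrho|\omega|)^{-c}.
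\end{equation}
Indeed, take $\beta^3=\max(\varrho,(\varrho|\omega|)^{-1})$, which we may assume is small. For $t$ outside the set in \eqref{sub}, the phase has gradient $\gtrsim\beta\varrho|\omega|$ and Hessian $O(\varrho^2|\omega|)$ in $w$. One integration by parts then gives $|\mu_t(\omega)|\lesssim\beta$.

Averaging over shifts $t\mapsto t+\varrho w$ with $\varrho=|\omega|^{-1/2}$, we deduce that
\begin{equation}\label{decay}
\Big|\int e(-\omega\cdot\gamma(t))\varphi(t)\,dt\Big|\lesssim\|\varphi\|_{C^1}|\omega|^{-c}\qquad\text{if }\supp\varphi\subset\Omega.
\end{equation}
By Sobolev embedding, the linear averages along $\gamma_1$, $\gamma_2$ and $\gamma_1-\gamma_2$ are thus $L^p$ improving: there is $1<p_0<2$ with
\begin{equation}\label{imp}
|\Lambda(f,g,1)|+|\Lambda(f,1,g)|+|\Lambda(1,f,g)|\lesssim\|f\|_{p_0}\|g\|_{p_0}.
\end{equation}

\begin{lem}\label{lem:unbal}
Let $h,f,g$ be normalized, $n\geq0$ and $b\geq1$. Then $|\Lambda(h,f,g)|\lesssim2^{-cb}$ in each of the following cases.
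\begin{enumerate}
\item[(a)] One of the functions is an $n$-step function, and another is annihilated by $\E_{n+b}$.
\item[(b)] $f=Ae_\zeta$, where $A$ is an $n$-step function and $|\zeta|\geq2^{n+b}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $b$ is large. In case (a) we may assume by symmetry that $f=Ae_\zeta$ with $\zeta=0$, and that $\E_{n+b}g=0$.

Let $\varrho=2^{-n-b/2}$. Replace $t$ by $t+\varrho w$ in $\Lambda$ and average against $\chi(w)$. By \eqref{step}, the shift can be removed from $A$ and from $\psi$ at a cost of $O(2^{-b/2})$. The remaining average in $w$ acts on $g$ with Fourier multiplier $\mu_t(\zeta,\xi)$. By Cauchy--Schwarz and Plancherel,
\[
|\Lambda(h,f,g)|^2\lesssim2^{-b}+\int|\widehat g(\xi)|^2\int_\Omega|\mu_t(\zeta,\xi)|^2\,dt\,d\xi.
\]
By \eqref{osc}, the inner integral is $O(2^{-cb})$ when $|(\zeta,\xi)|\geq2^{n+3b/4}$. This covers all $\xi$ in case (b). In case (a), the other $\xi$ contribute $O(2^{-b/2})$ by \eqref{poinc}.
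\end{proof}

\begin{lem}\label{lem:inv}
Let $C_1$ be large enough, $b\geq1$ and $n\geq2C_1b$. If $h,f,g$ are normalized and $f$ is an $n$-step function supported in $I_0$, then
\[
|\Lambda(h,f,g)|^4\lesssim\sup_W\Big|\int fW\Big|+2^{-cb},
\]
where the supremum is over $(n,b)$-waves.
\end{lem}

\begin{proof}
Assume that $b$ is large, and put $m=C_1b$ and $\varrho=2^{3b-n}$. By Lemma \ref{lem:unbal}(a) we may replace $g$ by $\E_{n+b}g$. Choose a partition of unity $\{\varphi_\nu\}$ on $\supp\psi$ with $\sum\varphi_\nu\leq1$. We take it to consist of $O(2^{5\kappa b})$ nonnegative functions, supported in balls $B(t_\nu,2^{-5b})\subset\Omega$, with $\|\varphi_\nu\|_{C^1}\lesssim2^{5b}$. For $t\in\supp\varphi_\nu$ and $|w|\leq1$,
\[
\gamma(t+\varrho w)=\gamma(t)+\varrho\gamma'(t_\nu)w+O(2^{-n-2b}).
\]
Shift $t$ by $\varrho w$ as before and use this expansion, which costs $O(2^{-b})$ by \eqref{step}. Then remove $h$ by Cauchy--Schwarz in $(x,t)$. We get
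\[
|\Lambda(h,f,g)|^2\lesssim2^{-cb}+\Avg_{w,w'}\sum_\nu\Big|\iint u_{t_\nu}(x-\gamma_1(t))\,v_{t_\nu}(x-\gamma_2(t))\,\varphi_\nu(t)\,dt\,dx\Big|.
\]
Here $w,w'$ are independent with density $\chi$,
\[
u_t(y)=f(y-\varrho\gamma_1'(t)w)\,\overline{f(y-\varrho\gamma_1'(t)w')},
\]
and $v_t$ is defined in the same way from $g$ and $\gamma_2$.

Only two functions are left in each integral. By Plancherel, \eqref{poinc} and \eqref{decay}, replacing every $u_{t_\nu}$ by $\E_mu_{t_\nu}$ costs $O(2^{5(\kappa+1)b-cm})$ in total. We fix $C_1$ so that this is $O(2^{-b})$. Bounding $v_{t_\nu}$ by $1$, and using \eqref{step} to pass from $t_\nu$ back to $t$, we obtain
\[
|\Lambda(h,f,g)|^4\lesssim2^{-cb}+\int_\Omega\Avg_{w,w'}\|\E_mu_t\|_2^2\,dt.
\]

On each dyadic cube $I$ of side $2^{-m}$, expand $f=\sum_{\xi\in2^m\Z^d}a_I(\xi)e_\xi$, so that $\sum_\xi|a_I(\xi)|^2\leq1$. On $I$ we have
\[
\E_mu_t=\sum_\xi|a_I(\xi)|^2\,e\big(-\varrho\,\xi\cdot\gamma_1'(t)(w-w')\big)+O(2^m\varrho),
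\]
and $2^m\varrho\leq2^{-b}$. Hence
\[
|\Lambda(h,f,g)|^4\lesssim2^{-cb}+\sum_I|I|\sum_{\xi,\xi'}|a_I(\xi)|^2|a_I(\xi')|^2\int_\Omega\big|\widehat\chi\big(\varrho\,\gamma_1'(t)^T(\xi-\xi')\big)\big|^2dt.
\]
By \eqref{sub}, the last integral is $O(2^{-cb})$ if $|\xi-\xi'|>2^{n-2b}$. So there are frequencies $\zeta_I$ such that
\[
|\Lambda(h,f,g)|^4\lesssim2^{-cb}+\|P\|_2^2,\qquad P=\sum_I\one_I\sum_{|\xi-\zeta_I|\leq2^{n-2b}}a_I(\xi)e_\xi.
\]
Let $Z=\sum_I\one_Ie_{-\zeta_I}$. Poincar\'e's inequality gives $\|PZ-\E_{n-b}(PZ)\|_2\lesssim2^{-b}\|P\|_2$. Since $\|P\|_2^2=\langle fZ,PZ\rangle$, it follows that $\|P\|_2\leq\|\E_{n-b}(fZ)\|_2+C2^{-b}$. Finally, $\|\E_{n-b}(fZ)\|_2^2=\int fW$ for the wave $W=\overline{\E_{n-b}(fZ)}\,Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
(i) By Cauchy--Schwarz and \eqref{imp},
\[
|\Lambda(h,f,g)|\leq\Lambda(|h|^2,|f|,1)^{1/2}\Lambda(1,|f|,|g|^2)^{1/2}\lesssim\|h\|_{2p_0}\|f\|_{p_0}\|g\|_{2p_0}.
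\]
By Lemma \ref{lem:unbal}(a), $|\Lambda(\D_ih,\D_kf,\D_jg)|\lesssim2^{-c(|i-k|+|j-k|)}$ for normalized functions. Fix $p_0<p_1<2$. Multilinear interpolation and duality give
\[
\|\D_kD\|_2\leq\|\D_kD\|_{p_1'}\lesssim\sum_{i,j\geq0}2^{-c(|i-k|+|j-k|)}\|\D_ih\|_{2p_1}\|\D_jg\|_{2p_1}.
\]
Since $h$ is normalized, $\sum_i\|\D_ih\|_{2p_1}^{2p_1}\lesssim\sum_i\|\D_ih\|_2^2\lesssim1$, and likewise for $g$. Now (i) follows from the inequalities of Young and H\"older.

For the other two parts we use an expansion of $\D_ne_\zeta$. The function $e_{-\zeta}\D_ne_\zeta$ is $2^{1-n}\Z^d$-periodic, so
\[
\D_ne_\zeta=\sum_{\omega\in\zeta+2^{n-1}\Z^d}c_\omega e_\omega,\qquad
|c_\omega|\lesssim\min\Big(2^{-n}|\omega|,\ \prod_{i=1}^d(1+2^{-n}|\omega_i|)^{-1}\Big).
\]
The bound holds because $\D_ne_\zeta$ is a bounded $n$-step function with mean zero on $[0,2^{1-n})^d$. For $R\geq1$ there are $O(R^d)$ terms with $|\omega|\leq2^nR$. The sum of the others has $L^2$ average $O(R^{-1/2})$ on every dyadic cube of side $2^{1-n}$.

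(ii) We have $\int Ae_\zeta\,\D_nD=\int A\,(\D_ne_\zeta)\,D$. The $O(1)$ terms with $|\omega|<2^{n-b/2}$ contribute $O(2^{-b/2})$. Each other term contributes $O(2^{-cb})$, by Lemma \ref{lem:unbal}(b). The total is $O(R^d2^{-cb}+R^{-1/2})$, and we optimize in $R$.

(iii) We have $\int f\,\D_nD=\Lambda(h,\D_n(\one_{I_0}f),g)$. If $W$ is an $(n,b)$-wave, the expansion shows that $\D_nW$ is a sum of $O(R^d)$ such waves and an error of $L^2$ norm $O(R^{-1/2})$. By Lemma \ref{lem:inv},
\[
\Big|\int f\,\D_nD\Big|^4\lesssim R^d\sup_W\Big|\int fW\Big|+R^{-1/2}+2^{-cb}.
\]
We again optimize in $R$.
\end{proof}

\section{Orthogonality across scales}\label{sec:orth}

Dual functions, step functions and waves \emph{on a dyadic cube} $Q$ are defined by rescaling from $I_0$, and are extended by zero. Thus a dual function on $Q$ is $\one_QS_{\ell(Q)}(h,g)$ with $|h|,|g|\leq1$. We write $\E^Q_n$ for averaging over dyadic cubes of side $2^{-n}\ell(Q)$, and $\D_n^Q=\E^Q_n-\E^Q_{n-1}$.

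Finite families $\cQ_1,\dots,\cQ_L$ of dyadic cubes are \emph{$K$-separated layers} if the cubes in each family are disjoint, and each $Q\in\cQ_{i+1}$ lies in some $P\in\cQ_i$ with $\ell(Q)\leq2^{-K}\ell(P)$.

\begin{thm}\label{thm:orth}
Let $L,\Delta\geq1$ and $m\geq0$ be integers, and let $\cQ_1,\dots,\cQ_L$ be $(m+\Delta)$-separated layers. For each of their cubes $Q$, let $D_Q$ be a dual function on $Q$, and let $\phi_Q$ be an $m$-step function on $Q$ with $|\phi_Q|\leq1$. Put
\[
\Phi_i=\sum_{Q\in\cQ_i}\phi_QD_Q,\qquad H_i=\sum_{Q\in\cQ_i}\phi_Q\big(D_Q-\E^Q_{m+\Delta}D_Q\big),\qquad V=\sum_{Q\in\cQ_1}|Q|.
\]
Then, with $c_L>0$ depending only on $L$, $\gamma$ and $\psi$,
\[
\Big|\int H_1\cdots H_L\Big|+\Big|\int\Phi_1\cdots\Phi_{L-1}H_L\Big|\lesssim_L2^{-c_L\Delta}\,V.
\]
\end{thm}

\begin{proof}
For $i<L$, the function $\Phi_i-H_i$ is bounded by $1$ and constant on each $Q\in\cQ_L$, so it can be absorbed into $\phi_Q$. It therefore suffices to bound the first integral, for every $L$.

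Assume that $\Delta$ is large, and put $b=\lfloor\Delta/(2C_1(L+1))\rfloor$ and $b'=(L+1)b$. Let the modulus of the integral be $\delta V$. Call a quantity \emph{large} if its modulus is at least $c\delta^CV$, with constants depending on $L$. We shall change the factors one at a time, keeping the integral large and every factor bounded by $2$.

\smallskip
\emph{Step 1: one frequency per cube.} Let $0<\tau<1$. By Proposition \ref{prop:dual}(i), any sum of differences $\D_n^QD_Q$ with $\langle\D^Q_nD_Q\rangle_{Q,2}\leq\tau$ has $L^2$ average $O(\tau^{1-p_1/2})$ on $Q$. There are only $O(\tau^{-2})$ other differences. Take $\tau=c\delta^C$ and pigeonhole, for each layer in turn. We find that $\int d_1\cdots d_L$ is large, where
\[
d_i=\sum_{Q\in\cQ_i}\phi_Q\,\D^Q_{n(Q)}D_Q,\qquad n(Q)>m+\Delta,
\]
and some of the $\phi_Q$ may have been replaced by zero. Define $\nu(Q)$ by $2^{-\nu(Q)}=2^{-n(Q)}\ell(Q)$. The term indexed by $Q$ is constant on dyadic cubes of side $2^{-\nu(Q)}$.

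\smallskip
\emph{Step 2: choice of a layer.} For $Q\in\cQ_i$, let $\nu^*(Q)$ be the maximum of $\nu$ over $Q$ and the cubes of earlier layers that contain it. Call $Q$ \emph{active} if $\nu(Q)\geq\nu^*(Q)-ib$, and \emph{passive} otherwise. Split $d_i=d_i^{a}+d_i^{p}$ accordingly. Since $d_1^p=0$, there is a $j$ for which
\begin{equation}\label{pivot}
\int d_1\cdots d_{j-1}\,d_j^a\,d_{j+1}^p\cdots d_L^p
\end{equation}
is large. Consider a chain $Q_1\supset\dots\supset Q_L$ with $Q_i\in\cQ_i$, in which $Q_j$ is active and the later cubes are passive. Then $\nu^*(Q_i)=\nu^*(Q_j)$ for $i>j$, and hence
\begin{equation}\label{nu}
\nu(Q_i)\leq\nu(Q_j)+jb\quad(i<j),\qquad\nu(Q_i)<\nu(Q_j)-b\quad(i>j).
\end{equation}
The first inequality uses only that $Q_j$ is active. The second shows that, on an active cube $Q\in\cQ_j$, the product $d^p_{j+1}\cdots d^p_L$ is an $(n(Q)-b)$-step function.

\smallskip
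\emph{Step 3: waves at the larger scales.} Let $i<j$. On each $Q\in\cQ_i$, apply Proposition \ref{prop:dual}(iii) with parameter $b'$, taking $f$ to be a constant multiple of $\phi_Q$ times the other factors of \eqref{pivot}. This is allowed since $n(Q)>\Delta\geq2C_1b'$. Sum over $Q$ using H\"older's inequality. Either $\delta\lesssim2^{-cb}$, and we are done, or the integral stays large when $d_i$ is replaced by $\sum_{Q\in\cQ_i}\phi_QW_Q$, for suitable $(n(Q),b')$-waves $W_Q$ on $Q$. Do this for $i=1,\dots,j-1$ in turn.

Now let $Q\in\cQ_j$ be active, and let $Q\subset P\in\cQ_i$ with $i<j$. By the separation of the layers, $\phi_P$ and the frequency of $W_P$ are constant on $Q$. The amplitude of $W_P$ is constant on dyadic cubes of side $2^{b'-\nu(P)}$, and this is at least $2^{b-\nu(Q)}$ by \eqref{nu}. Also $m\leq n(Q)-b$. So on $Q$ the whole integrand has the form
\[
A\,e_\zeta\,\D^Q_{n(Q)}D_Q,
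\]
where $\zeta$ is constant and $A$ is a bounded $(n(Q)-b)$-step function on $Q$. By Proposition \ref{prop:dual}(ii), its integral over $Q$ is $O(2^{-cb}|Q|)$. Summing over $Q$ gives $\delta^C\lesssim2^{-cb}$.
\end{proof}

\section{Reduction to a local estimate}\label{sec:red}

The set $\cR$ is convex, by positivity and H\"older's inequality. By translation invariance it lies in the half-space $\frac1r\leq\frac1p+\frac1q$; see \cite[Section 6.2]{BFOPZ}. It contains $(0,0,0)$, $(1,0,1)$, $(0,1,1)$ and, by \eqref{imp}, the point $(\frac1{p_0},\frac1{p_0},1)$. In particular its interior is nonempty.

Let $Q_0$ be a dyadic cube. Let $\cD_0\ni Q_0$ be a finite family of dyadic subcubes of $Q_0$, containing every dyadic cube that lies between one of its members and $Q_0$. Put
\[
\cM_0(f,g)=\max_{Q\in\cD_0}\one_Q\,\cA_{\ell(Q)}(f,g).
\]
A set $F\subset3Q_0$ has \emph{density at most} $\alpha\in(0,1]$ if $|F\cap P|\leq\alpha|P|$ whenever $Q\in\cD_0$ and $P$ is one of the $3^d$ dyadic cubes of side $\ell(Q)$ in $3Q$.

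\begin{prop}\label{prop:local}
Let $(\frac1p,\frac1q,\frac1r)\in\cR$ with $p,q,r<\infty$, and let $\epsilon>0$. Let $E,F,G$ have densities at most $\alpha_0,\alpha_1,\alpha_2$. Then, uniformly in $\cD_0$,
\begin{align*}
\int_E\cM_0(\one_F,\one_G)&\lesssim_\epsilon\alpha_0^{1/r'-\epsilon}\alpha_1^{1/p-\epsilon}\alpha_2^{1/q-\epsilon}|Q_0|&&\text{if }r>1,\\
\|\cM_0(\one_F,\one_G)\|_{L^{r,\infty}}&\lesssim_\epsilon\alpha_1^{1/p-\epsilon}\alpha_2^{1/q-\epsilon}|Q_0|^{1/r}&&\text{if }r<1.
\end{align*}
\end{prop}

We postpone the proof to the next section and first deduce the theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume $f,g,h\geq0$. It suffices to bound the pairing by the supremum of all sparse forms. By monotone convergence, we may then restrict to scales $2^k$ with $|k|\leq k_0$, and treat each dyadic cube $Q_0$ of side $2^{k_0}$ separately.

Normalize so that $\langle f\rangle_{3Q_0,p}=\langle g\rangle_{3Q_0,q}=\langle h\rangle_{3Q_0,r'}=1$. The stopping cubes are the maximal dyadic $P\subset Q_0$ for which one of these three averages over $3P$ exceeds a large constant $C_0$. Their total measure is at most $|Q_0|/2$. Let $\cD_0$ consist of the dyadic $Q\subset Q_0$ with $\ell(Q)\geq2^{-k_0}$ that lie in no stopping cube. We claim that
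\begin{equation}\label{loc}
\int h\,\cM_0(f,g)\lesssim|Q_0|.
\end{equation}
Given this, iterating inside the stopping cubes produces the required sparse family, made of the triples of the selected cubes.

On $3Q_0$ we have $f\leq\sum_{a\geq0}2^a\one_{F_a}$, where $F_0=3Q_0$ and $F_a=3Q_0\cap\{f>2^{a-1}\}$ for $a\geq1$. The set $F_a$ has density at most $\min(1,C2^{-ap})$. Decompose $g$ and $h$ in the same way. Choose $(1/\tilde p,1/\tilde q,1/\tilde r)\in\cR$ with $\tilde p<p$, $\tilde q<q$ and $r<\tilde r<\infty$. Apply Proposition \ref{prop:local} at this point with $\epsilon$ small. The resulting geometric series converge, which proves \eqref{loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leb}]
Write $M_pf=(M|f|^p)^{1/p}$, where $M$ is the Hardy--Littlewood maximal operator. First let $(\frac1p,\frac1q,\frac1r)$ be an interior point of $\cR$ with $r<1$. Repeat the preceding proof without $h$, taking $r<\tilde r<1$. Since $L^{\tilde r,\infty}(Q_0)\subset L^r(Q_0)$ and $\|\cdot\|_r^r$ is subadditive, we get $\int\cM_0(f,g)^r\lesssim|Q_0|$ in place of \eqref{loc}. Therefore
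\begin{equation}\label{quasi}
\int\cM_{lac}(f,g)^r\lesssim\sup_{\mathcal S}\sum_{Q\in\mathcal S}|Q|\,\langle f\rangle_{Q,p}^r\langle g\rangle_{Q,q}^r\lesssim\int(M_pf\,M_qg)^r.
\end{equation}

Now let $p,q,r$ be as in the theorem. The convex set $\cR$ contains a neighborhood of $(\frac1p,\frac1q,\frac1r)$ in the H\"older plane, and also the point $(\frac1{p_0},\frac1{p_0},1)$ off that plane. Hence $(1/\tilde p,1/\tilde q,1/r)$ is an interior point of $\cR$ for some $\tilde p<p$ and $\tilde q<q$. If $r<1$, apply \eqref{quasi} at this point, followed by H\"older's inequality. If $r\geq1$, apply Theorem \ref{thm:main} with $\tilde p,\tilde q$ and some $\tilde r$ slightly larger than $r$. This gives
\[
|\langle\cM_{lac}(f,g),h\rangle|\lesssim\int M_{\tilde p}f\,M_{\tilde q}g\,M_{\tilde r'}h\lesssim\|f\|_p\|g\|_q\|h\|_{r'}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:local}}\label{sec:local}

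Put $\alpha=\alpha_0\alpha_1\alpha_2/2$ and $\Lambda_Q=\Lambda_{\ell(Q)}$. Throughout this section, $h_Q$ and $g_Q$ are functions indexed by $Q\in\cD_0$ that satisfy
\[
0\leq h_Q\leq\one_Q,\qquad\sum_Qh_Q\leq\one_E,\qquad0\leq g_Q\leq\one_G.
\]
Write $x_Q=\langle h_Q\rangle_{Q,1}\leq\alpha_0$. We will use twice the elementary inequality
\begin{equation}\label{amgm}
\prod_j u_j^{\theta_j}\lesssim\sum_ju_j\qquad\text{if }0\leq u_j\lesssim1,\quad\theta_j\geq0,\quad\sum_j\theta_j\geq1.
\end{equation}
The key lemma says that $F$ can be either split among the cubes or replaced by its density.

\begin{lem}\label{lem:split}
Let $\theta_0,\theta_2\in[0,1]$ be such that $\Lambda(h,1,g)\lesssim\|h\|_{1/\theta_0}\|g\|_{1/\theta_2}$ for all $h,g\geq0$ with $h$ supported in $I_0$. There are pairwise disjoint sets $F_Q\subset F\cap3Q$ such that, for every $\epsilon>0$,
\[
\sum_{Q\in\cD_0}\Lambda_Q(h_Q,\one_F,g_Q)\lesssim_\epsilon\alpha^{-\epsilon}\Big(\sum_{Q\in\cD_0}\Lambda_Q(h_Q,\one_{F_Q},g_Q)+\alpha_0^{\theta_0}\alpha_1\alpha_2^{\theta_2}|Q_0|\Big).
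\]
The same holds with the roles of $F$ and $G$ exchanged.
\end{lem}

Before proving it, we show how it implies the proposition.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $r>1$. Partition $E\cap Q_0$ into sets $E_Q\subset Q$ on which the maximum defining $\cM_0(\one_F,\one_G)$ is attained at $Q$, and let $h_Q=\one_{E_Q}$. Apply Lemma \ref{lem:split} to $F$ with exponents $(\frac1{r'},\frac1q)$, and then to $G$ with exponents $(\frac1{r'},\frac1p)$. Its hypothesis follows from the bound for $\cA_1$, by taking one input to be $\one_{3I_0}$. The terms containing $|Q_0|$ are acceptable. By the rescaled bound for $\cA_1$, \eqref{amgm} and disjointness, the remaining sum is
\[
\sum_Q\Lambda_Q(h_Q,\one_{F_Q},\one_{G_Q})\lesssim\sum_Q|Q|\,x_Q^{1/r'}\Big(\frac{|F_Q|}{|Q|}\Big)^{1/p}\Big(\frac{|G_Q|}{|Q|}\Big)^{1/q}\lesssim\alpha_0^{1/r'}\alpha_1^{1/p}\alpha_2^{1/q}|Q_0|.
\]

Let $r<1$ and $\beta>0$. Take $E=\{\cM_0(\one_F,\one_G)>\beta\}$ and $\alpha_0=1$. Partition $E$ as above, and let $h_Q=\beta\one_{E_Q}/\cA_{\ell(Q)}(\one_F,\one_G)$. Two applications of Lemma \ref{lem:split} with exponents $(0,1)$ give
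\[
\beta|E|\lesssim_\epsilon\alpha^{-\epsilon}\Big(\int u+\alpha_1\alpha_2|Q_0|\Big),\qquad u=\sum_Qh_Q\,\cA_{\ell(Q)}(\one_{F_Q},\one_{G_Q}).
\]
Here $0\leq u\leq\beta$, so $\int u\leq\beta^{1-r}\int u^r$. Since $\frac rp+\frac rq\geq1$, we have as before
\[
\int u^r\lesssim\sum_Q|Q|\Big(\frac{|F_Q|}{|Q|}\Big)^{r/p}\Big(\frac{|G_Q|}{|Q|}\Big)^{r/q}\lesssim\alpha_1^{r/p}\alpha_2^{r/q}|Q_0|.
\]
If $\int u$ is the larger of the two terms, this bounds $\beta^r|E|$ as required. Otherwise we use $\beta^r|E|\leq(\beta|E|)^r|Q_0|^{1-r}$.
\end{proof}

Theorem \ref{thm:orth} gives no information on the $\Delta$ generations just below the scale of the cutoffs $\phi_Q$. The next lemma controls a dual function across such a gap, by cutting its inputs.

\begin{lem}\label{lem:gap}
Let $D=\one_{I_0}S(h,g)$, with $h,g\geq0$ normalized. Let $0<\eta<1$, and let $\Delta\geq1$ and $J>4\log_2(1/\eta)$ be integers. Put $m_j=(3j+1)\Delta$. For $0\leq j<J$ there are dual functions $0\leq D^j\leq D$ and $m_j$-step functions $B^j\geq0$ on $I_0$ such that $D\leq\sum_jD^j$,
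\[
\|(\E_{m_j+\Delta}D^j-B^j)_+\|_1\lesssim2^{-c\Delta},\qquad
\int B^j\lesssim\eta^2+J^2\max_{0\leq a,a'\leq3J\Delta}\Lambda(\E_ah,1,\E_{a'}g).
\]
\end{lem}

\begin{proof}
On $3I_0$ let
\[
h_j=\max(\eta^2,\E_0h,\E_{3\Delta}h,\dots,\E_{3j\Delta}h),\qquad h^j=h\,\one_{\{h_{j+1}\leq2h_j\}},
\]
and define $g_j$ and $g^j$ likewise. At any point, the nondecreasing sequence $h_j\in[\eta^2,1]$ doubles at most $2\log_2(1/\eta)$ times. Hence $h(x)g(z)\leq\sum_{j<J}h^j(x)g^j(z)$ for all $x$ and $z$. Set
\[
D^j=\one_{I_0}S(h^j,g^j),\qquad B^j=4\cdot\one_{I_0}\E_{m_j}S(h_j,g_j).
\]
The bound for $\int B^j$ follows on replacing the maxima by sums.

Let $n=m_j+2\Delta=3(j+1)\Delta$. The cutoff defining $h^j$ is an $n$-step function, so $\E_nh^j\leq2h_j$, and similarly $\E_ng^j\leq2g_j$. By Lemma \ref{lem:unbal}(a) and duality, we have on $I_0$
\[
\E_{m_j+\Delta}D^j\approx\E_{m_j+\Delta}S(\E_nh^j,\E_ng^j)\leq4\,\E_{m_j+\Delta}S(h_j,g_j)\approx B^j,
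\]
where $\approx$ denotes equality up to $O(2^{-c\Delta})$ in $L^1$. The last step uses that $h_j$ is an $(m_j-\Delta)$-step function.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
We may assume $\theta_0+\theta_2\geq1$. Otherwise we increase $\theta_2$ to $1-\theta_0$, for which the hypothesis holds by H\"older's inequality and the conclusion is stronger.

The function $S_Q=S_{\ell(Q)}(h_Q,g_Q)$ is supported in $3Q$. Choose disjoint sets $F_Q\subset F\cap3Q$ according to which $S_Q$ is largest, so that
\begin{equation}\label{max}
\int_F\max_QS_Q=\sum_Q\Lambda_Q(h_Q,\one_{F_Q},g_Q).
\end{equation}
We must bound $\int_F\sum_QS_Q$. Fix $v\in\{-1,0,1\}^d$, and write $Q'=Q+\ell(Q)v$. It suffices to treat $D_Q=\one_{Q'}S_Q$, which is a dual function on $Q'$.

\smallskip
\emph{Step 1: layers.} Consider a subfamily of $\cD_0$ on which $x_Q\geq\sigma$, and on which $\log_2\ell(Q)$ lies in a single residue class modulo an integer $K$. The \emph{depth} of $Q$ is the number of cubes $P$ in the subfamily with $P'\supset Q'$.

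Since $\sum|Q|\leq|Q_0|/\sigma$, the cubes $Q'$ of depth greater than $\sigma^{-2}$ cover a set of measure at most $\sigma|Q_0|$. The corresponding cubes $Q$ lie in the triples of the maximal such $Q'$. So for these cubes
\[
\sum\int D_Q\leq\sum\int h_Q\lesssim\sigma|Q_0|.
\]
After they are discarded, the remaining cubes $Q'$, sorted by depth, form at most $\sigma^{-2}$ layers, which are $K$-separated.

\smallskip
\emph{Step 2: cubes with $x_Q$ small.} Let $\sigma\leq\frac12$, and consider the cubes with $\sigma\leq x_Q<2\sigma$. Put $X_Q=D_Q-\langle D_Q\rangle_{Q',1}\one_{Q'}$. By \eqref{imp},
\[
\sum\|X_Q\|_2^2\leq\sum\|D_Q\|_2^2\lesssim\sum|Q|\sigma^{2/p_0}\leq\sigma^{2/p_0-1}|Q_0|.
\]
Take $K=\lceil C\log(1/\sigma)\rceil$, fix a residue class, and form the layers of Step 1. The functions $\E^{Q'}_KX_Q$ are mutually orthogonal. The functions $X_Q-\E_K^{Q'}X_Q$ add up to $\sum_iH_i$, in the notation of Theorem \ref{thm:orth} with $m=0$, $\Delta=K$ and trivial cutoffs. By that theorem with $L=2$, the cross terms in $\|\sum_iH_i\|_2^2$ total $O(\sigma^{-4}2^{-cK}|Q_0|)$, which is $O(\sigma|Q_0|)$ if $C$ is large.

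Summing over the residue classes and restoring the discarded cubes, we get $\|\sum X_Q\|_1\lesssim\sigma^c|Q_0|$. We also know that $|F\cap Q'|\leq\alpha_1|Q'|$. Summing over $\sigma=\eta/2,\eta/4,\dots$ and over $v$, we find for $0<\eta\leq\frac12$ that
\[
\sum_{x_Q<\eta}\Lambda_Q(h_Q,\one_F,g_Q)\leq\alpha_1\sum_{x_Q<\eta}\Lambda_Q(h_Q,\one_{3Q_0},\one_G)+C\eta^c|Q_0|.
\]
Apply the same estimate to the sum on the right, with the two inputs exchanged. This bounds the left side by $C(\alpha_0\alpha_1\alpha_2+\eta^c)|Q_0|$. We fix $\eta=\alpha^{A}$, with a constant $A\geq1$ so large that $\eta^c\leq\alpha$. These cubes then make an acceptable contribution.

\smallskip
\emph{Step 3: majorants.} From now on $x_Q\geq\eta$. Fix an integer $L\geq(2A+1)/\epsilon$. Let
\[
\Delta=\lceil C_L\log(1/\alpha)\rceil,\qquad J=\lfloor4\log_2(1/\eta)\rfloor+1,\qquad K=3J\Delta,
\]
with $C_L$ chosen below. Factors of $J$ and $K$ are harmless, since they are powers of $\log(1/\alpha)$.

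Apply Lemma \ref{lem:gap} on each $Q'$. We may fix one index $j$ and one residue class modulo $K$. Rename $D^j_Q$, $B_Q^j$ and $m_j$ as $D_Q$, $B_Q$ and $m$, and note that $m+\Delta\leq K$. By Step 1, at a cost of $O(\eta|Q_0|)$, we may assume that the cubes $Q'$ form $K$-separated layers $\cQ_1,\dots,\cQ_N$ with $N\leq\eta^{-2}$. We claim that for every dyadic cube $R$,
\begin{equation}\label{carl}
\sum_{Q'\subset R}\int B_Q\leq\Gamma|R|,\qquad\text{where }\Gamma=CJ^2K\alpha_0^{\theta_0}\alpha_2^{\theta_2}\geq\alpha.
\end{equation}

Call a dyadic cube $P$ with $\ell(P)\leq\ell(Q_0)$ \emph{dense} if $|G\cap P|>\alpha_2|P|$. Let $G_Q^\sharp$ be the set of points of $G\cap3Q$ that lie in a dense cube of side at least $2^{-K}\ell(Q)$. On $3Q$,
\[
\E^Q_ag_Q\leq\alpha_2+\E_a^Q\one_{G_Q^\sharp}\qquad(0\leq a\leq K).
\]
By the density assumption and the ancestor property of $\cD_0$, a dense cube meeting $3Q$ has side less than $\ell(Q)$. So if $y\in G^\sharp_Q$, and $P$ is the largest dense cube containing $y$, then $\ell(P)<\ell(Q)\leq2^K\ell(P)$. The sets $G_Q^\sharp$ therefore have overlap at most $3^dK$.

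Put $z_Q=|G_Q^\sharp|/|Q|\lesssim\alpha_2$. We use Lemma \ref{lem:gap}, the hypothesis on $\theta_0$ and $\theta_2$, the bound $\eta^2\leq\alpha_2x_Q$, and \eqref{amgm}. They give
\[
\int B_Q\lesssim J^2|Q|\big(\alpha_2x_Q+x_Q^{\theta_0}z_Q^{\theta_2}\big)\lesssim J^2\alpha_0^{\theta_0}\alpha_2^{\theta_2}\,|Q|\Big(\frac{x_Q}{\alpha_0}+\frac{z_Q}{\alpha_2}\Big).
\]
For $P\in\cD_0$ we have $\sum_{Q\subset P}|Q|x_Q\leq\alpha_0|P|$ and $\sum_{Q\subset P}|Q|z_Q\lesssim K\alpha_2|P|$. Summing over the maximal cubes $P\in\cD_0$ contained in $3R$ proves \eqref{carl}.

\smallskip
\emph{Step 4: symmetric polynomials.} For $a_1,\dots,a_N\geq0$, let $\Pi_l(a)=\sum_{i_1<\dots<i_l}a_{i_1}\cdots a_{i_l}$. Then
\begin{equation}\label{sym}
\sum_ia_i\leq2L\max_ia_i+2L\,\Pi_L(a)^{1/L}.
\end{equation}
Indeed, if $\sum a_i\geq2L\max a_i$, then choosing $L$ distinct indices one at a time gives $L!\,\Pi_L(a)\geq(\frac12\sum a_i)^L$. All integrals below are over $3Q_0$, and $\Pi_0=1$.

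Let $B_i=\sum_{Q'\in\cQ_i}B_Q$. A product $B_{i_1}\cdots B_{i_{l-1}}$ is constant on the $m$-th generation subcubes of the cubes of $\cQ_{i_{l-1}}$. Every cube of a later layer lies in one of these subcubes. So \eqref{carl} gives $\int\Pi_l(B)\leq\Gamma\int\Pi_{l-1}(B)$, and hence $\int\Pi_L(B)\lesssim\Gamma^L|Q_0|$. Let
\[
T=\alpha^{-\epsilon}\Gamma,\qquad Y=\Big\{\sum_i\min(B_i,\Gamma)>T\Big\}.
\]
By \eqref{sym} and Chebyshev's inequality, $|Y|\lesssim\alpha^{\epsilon L}|Q_0|$. Since $\sum_QD_Q\leq N\leq\alpha^{-2A}$, the choice of $L$ gives
\begin{equation}\label{exc}
\int_Y\sum_QD_Q\lesssim\alpha|Q_0|.
\end{equation}

For $Q'\in\cQ_i$, let $\phi_Q$ be the indicator function of the subset of $Q'$ on which
\[
B_i\leq\Gamma\qquad\text{and}\qquad\sum_{k\leq i}\min(B_k,\Gamma)\leq T.
\]
This is an $m$-step function on $Q'$, and $\sum_Q\phi_QB_Q\leq T$ everywhere. Put $\Phi_i=\sum_{Q'\in\cQ_i}\phi_QD_Q$, so that $0\leq\Phi_i\leq1$. For $l\leq L$ and $i_1<\dots<i_l$, Theorem \ref{thm:orth} and Lemma \ref{lem:gap} give
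\[
\int\Phi_{i_1}\cdots\Phi_{i_l}\leq\int\Phi_{i_1}\cdots\Phi_{i_{l-1}}\sum_{Q'\in\cQ_{i_l}}\phi_QB_Q+O_L(2^{-c_L\Delta}|Q_0|).
\]
Summing over the indices, we obtain
\[
\int\Pi_l(\Phi)\leq T\int\Pi_{l-1}(\Phi)+O_L(N^L2^{-c_L\Delta}|Q_0|).
\]
Choose $C_L$ so that $\eta^{-2L}2^{-c_L\Delta}\leq\alpha^L$. Since $T\geq\alpha$, induction on $l$ yields
\begin{equation}\label{mom}
\int\Pi_L(\Phi)\lesssim_LT^L|Q_0|.
\end{equation}

\smallskip
\emph{Step 5: conclusion.} At a point of $Q'\setminus Y$, we can have $\phi_Q=0$ only if $B_Q>\Gamma$. This happens for at most $T/\Gamma=\alpha^{-\epsilon}$ cubes. By \eqref{sym}, outside $Y$ we therefore have
\[
\sum_QD_Q\leq(\alpha^{-\epsilon}+2L)\max_QS_Q+2L\,\Pi_L(\Phi)^{1/L}.
\]
Integrate over $F$. The first term is given by \eqref{max}. Since $|F|\lesssim\alpha_1|Q_0|$, H\"older's inequality and \eqref{mom} bound the second by a multiple of
\[
\alpha_1^{1-1/L}\,T|Q_0|\lesssim\alpha^{-2\epsilon}J^2K\,\alpha_0^{\theta_0}\alpha_1\alpha_2^{\theta_2}|Q_0|.
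\]
Together with \eqref{exc}, this proves the lemma, because $\epsilon$ is arbitrary.
\end{proof}

\section{Sharpness and examples}\label{sec:sharp}

\subsection{Sharpness of the range for sparse bounds}
Exponents $p,q,r\geq1$ with $\frac1p+\frac1q<\frac1r$ are weaker than ones already covered by Theorem \ref{thm:main}, since averages increase with the exponent. On the other side of the H\"older plane we have the following converse.

\begin{prop}\label{prop:sharp}
Suppose $\gamma(t)\neq0$ on $\supp\psi$. If $\cM_{lac}$ has a $(p,q,r')$ sparse bound with $1\leq p,q,r\leq\infty$ and $\frac1p+\frac1q>\frac1r$, then $(\frac1p,\frac1q,\frac1r)\in\cR$.
\end{prop}

\begin{proof}
Tile $\R^d$ by congruent cubes whose diameter is much smaller than $\min_{\supp\psi}|\gamma|$. Suppose that $f,g,h\geq0$ are each supported in one tile, and that $\Lambda(h,f,g)\neq0$. Then the tile of $h$ is at distance $\gtrsim1$ from one of the other two. So only cubes of side $\gtrsim1$ contribute to a sparse form. A sparse family contains $O(1)$ cubes of side comparable to $2^k\gtrsim1$ that meet a given tile. Hence
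\[
\Lambda(h,f,g)\lesssim\sum_{2^k\gtrsim1}2^{kd(\frac1r-\frac1p-\frac1q)}\|f\|_p\|g\|_q\|h\|_{r'}\lesssim\|f\|_p\|g\|_q\|h\|_{r'}.
\]
Each tile interacts with $O(1)$ others, and $\frac1p+\frac1q+\frac1{r'}>1$. We can therefore sum over the tiles by H\"older's inequality.
\end{proof}

\subsection{Single scale bounds below $L^1$}
We use the standard localization argument, as in \cite{IPS}. For a unit cube $Q$, \eqref{imp} gives
\[
\|\cA_1(f,g)\|_{L^{p_0/2}(Q)}\leq\|\cA_1(f,g)\|_{L^1(Q)}\lesssim\|f\|_{L^{p_0}(3Q)}\|g\|_{L^{p_0}(3Q)}.
\]
Raising this to the power $p_0/2$ and summing shows that $(\frac1{p_0},\frac1{p_0})\in\cR_H$. By convexity, the interior of $\cR_H$ contains the open segment $\frac1p+\frac1q=1$, as claimed in the introduction.

\begin{proof}[Proof of Corollary \ref{cor:curve}]
The zeros of $\gamma_1'-\gamma_2'$ on $\supp\psi$ are simple. Let $\cA^j$ be the part of $\cA_1$ in which $t$ is at distance about $2^{-j}$ from one of them, say $t_0$. There the map $(x,t)\mapsto(x-\gamma_1(t),x-\gamma_2(t))$ has bounded multiplicity and Jacobian comparable to $2^{-j}$. For an interval $I$ of length $2^{-j}$, it follows that
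\[
\|\cA^j(f,g)\|_{L^{1/2}(I)}\leq|I|\,\|\cA^j(f,g)\|_{L^1(I)}\lesssim\|f\|_{L^1(CI-\gamma_1(t_0))}\|g\|_{L^1(CI-\gamma_2(t_0))}.
\]
Summing square roots shows that $\cA^j:L^1\times L^1\to L^{1/2}$ uniformly in $j$. The part of $\cA_1$ away from the zeros is treated like $j=0$.

At the H\"older exponents with $r\geq1$, the norm of $\cA^j$ is $O(2^{-j})$. By interpolation, the norms are summable in $j$ whenever $1<p,q<\infty$. So $\cR_H\supset(0,1)^2$, and Theorem \ref{thm:leb} applies.
\end{proof}

\subsection{Failure of the continuity estimate}
Let $d=\kappa=1$ and
\[
\gamma(t)=(-\log t,\,-\log(1-t)),\qquad0<t<1.
\]
Then $\det(\gamma',\gamma'')=-t^{-2}(1-t)^{-2}$, so Theorem \ref{thm:main} and Corollary \ref{cor:curve} apply. On the other hand, $e^{x-\gamma_1(t)}+e^{x-\gamma_2(t)}=e^x$.

Let $f=g$ equal $e(\lambda e^y)$ on a large fixed interval and vanish elsewhere. For $x\in[0,1]$ we have $\cA_1(f,g)(x)=e(\lambda e^x)\int\psi$. With $u=\lambda^{-1/2}$, however,
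\[
|\cA_1(f,g(\cdot-u))(x)|=\Big|\int e\big(\lambda(1-e^{-u})e^xt\big)\psi(t)\,dt\Big|\longrightarrow0\qquad(\lambda\to\infty),
\]
uniformly in $x\in[0,1]$. Thus \eqref{cont} fails for this curve, for all $p,q,r$ and every $\eta>0$.

\end{document}
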